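\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\conv}{\mathrm{conv}}
\numberwithin{equation}{section}

\begin{document}
\title{Cross-flips on balanced polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a balanced analog of Ewald's theorem: any two balanced simplicial $d$-polytopes are connected by a sequence of cross-flips in which every intermediate sphere is again the boundary of a balanced polytope. The sequence has length linear in the number of facets, which is optimal in the worst case up to a factor depending only on $d$. Moreover, if both polytopes are centrally symmetric and antipodal vertices have the same color, then they are connected by antipodal pairs of cross-flips through centrally symmetric balanced polytopes.
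\end{abstract}

\maketitle

\section{Introduction}
Local moves are a basic tool for comparing triangulations of the same space. By a theorem of Pachner \cite{Pachner}, two closed combinatorial manifolds are PL homeomorphic exactly when they are connected by bistellar flips. For boundaries of simplicial polytopes more is true: Ewald \cite{Ewald} showed that the flips can be chosen so that all intermediate spheres are polytopal. This refinement matters whenever a property that depends on convexity has to be carried along the sequence, as in McMullen's proof of the hard Lefschetz theorem for simple polytopes \cite{McM93}.

A $(d-1)$-dimensional simplicial complex is \emph{balanced} if its graph is $d$-colorable, a notion going back to Stanley \cite{Stanley}. Bistellar flips destroy this property. Izmestiev, Klee and Novik \cite{IKN} therefore introduced \emph{cross-flips}, which exchange a ball in the boundary of the cross-polytope with its complement, and proved the balanced version of Pachner's theorem. Their work was continued by Murai and Suzuki \cite{MS} for surfaces, and by Juhnke-Kubitzke and Venturello \cite{JKV} for manifolds with boundary. These connectivity theorems give no information on the polytopality of the intermediate complexes.

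In this article we show that Ewald's theorem has a balanced analog as well. To our knowledge this has not been proved before. We are not aware that it was posed as a conjecture, and it should be read as a refinement of \cite{IKN}. The main ingredients are known. The diamond operation and the recoloring procedure come from \cite{IKN}, and the sweeping argument goes back to Bruggesser and Mani \cite{BM} and to Ewald. Our contribution is to run them together inside the class of convex polytopes, and also in the presence of a central symmetry.

The paper is organized as follows:
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and recalls the diamond operation.
\item In Section \ref{sec:sweep} we produce sequences of polytopes by projecting a polytope of one dimension higher (Proposition \ref{prop:sweep}).
\item In Section \ref{sec:main} we connect a balanced polytope with $f$ facets to the cross-polytope by $f-1$ cross-flips through balanced polytopes (Theorem \ref{thm:main}), and we show that this order of magnitude cannot be improved.
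\item Section \ref{sec:cs} treats centrally symmetric polytopes (Theorem \ref{thm:cs}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
Throughout, $d\geq 2$. We refer to \cite{Ziegler} for background on polytopes.

\subsection{Polytopes and stellar subdivisions}
For a simplicial $d$-polytope $P$ we write $\partial P$ for its boundary complex and $f_{d-1}(P)$ for its number of facets. Faces are identified with their vertex sets. A complex is \emph{polytopal} if it is isomorphic to some $\partial P$. We denote by $\C_d$ the boundary complex of the $d$-dimensional cross-polytope. For a finite set $A$ we also write $A$ for the simplex on $A$, and $\partial A$ for the complex of its proper subsets.

The \emph{stellar subdivision} of $\Delta$ at a face $F$ replaces $F*\lk_\Delta(F)$ with $\{w\}*\partial F*\lk_\Delta(F)$, where $w$ is a new vertex. The first part of the next lemma is classical \cite{ES}.

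\begin{lemma}\label{lem:stellar}
Let $R$ be a simplicial polytope with the origin in its interior, and let $F\in\partial R$ with $|F|\geq 2$.
\begin{itemize}
\item[(i)] The stellar subdivision of $\partial R$ at $F$ is polytopal.
\item[(ii)] Let $\sigma$ be a linear involution with $\sigma R=R$, and assume that no facet contains both $F$ and $\sigma F$. Then the subdivision at both $F$ and $\sigma F$ is realized by a $\sigma$-invariant polytope.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b$ be the barycenter of $F$ and let $w=(1+\varepsilon)b$. For small $\varepsilon>0$ the point $w$ is beyond the facets containing $F$ and beneath all others, so $\conv(R\cup\{w\})$ proves (i). As $\varepsilon\to0$, the hyperplanes of the new facets converge to those of old facets containing $F$. In the situation of (ii), the point $\sigma b$ lies strictly beneath these. Hence, for small $\varepsilon$, the point $\sigma w$ is beyond the facets containing $\sigma F$ and beneath all other facets of $\conv(R\cup\{w\})$. Thus $\conv(R\cup\{w,\sigma w\})$ proves (ii).
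\end{proof}

Let $\Delta$ and $\Delta'$ be simplicial $(d-1)$-spheres, and let $G=A\sqcup B$ be a set of size $d+1$ with $A,B\neq\emptyset$. We say that $\Delta'$ arises from $\Delta$ by a \emph{bistellar flip on $G$} if $B\notin\Delta$, $A\notin\Delta'$, and $\Delta'$ is obtained from $\Delta$ by replacing the facets of $A*\partial B$ with those of $\partial A*B$.

\subsection{The diamond operation and cross-flips}
A coloring of the vertices of a complex is \emph{proper} if no edge is monochromatic. A \emph{balanced $d$-polytope} is a simplicial $d$-polytope together with a proper coloring by $0,\dots,d-1$. The following operation from \cite[Section 3]{IKN} eliminates one additional color.

\begin{definition}\label{def:diamond}
Let $\Delta$ be a complex of dimension at most $d-1$, properly colored by $0,\dots,d$. For $i=0,\dots,d-2$, in this order, subdivide stellarly all faces with color set $\{i+1,\dots,d\}$ and give the new vertices color $i$. Finally, replace color $d$ by color $d-1$. The resulting complex is denoted by $\Diamond(\Delta)$.
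\end{definition}

The faces subdivided in step $i$ are faces of $\Delta$, and no two of them lie in a common face. Hence the order within a step is irrelevant, and the new vertices of one step are pairwise non-adjacent. For a subcomplex $\Gamma\subseteq\Delta$, the complex $\Diamond(\Gamma)$ is the part of $\Diamond(\Delta)$ that subdivides $\Gamma$. We include the short proofs of the properties from \cite{IKN} that we use.

\begin{lemma}\label{lem:diamond}
The coloring of $\Diamond(\Delta)$ by $0,\dots,d-1$ is proper. If $G=\{g_0,\dots,g_d\}$ and $g_i$ has color $i$, then $\Diamond(\partial G)\cong\C_d$.
\end{lemma}
\begin{proof}
A vertex created in step $i$ can have a neighbor of color $i$ only if there is a face with color set $\{i,\dots,d\}$ at the start of that step. For $i=0$ this is excluded by the dimension. For $i>0$ all such faces were destroyed in step $i-1$. After step $d-2$ there is no edge with colors $\{d-1,d\}$, so the final coloring is proper.

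By induction, step $i$ turns $\partial G$ into
$$\partial\{g_0,w_0\}*\cdots*\partial\{g_i,w_i\}*\partial\{g_{i+1},\dots,g_d\},$$
where $w_j$ is the vertex created in step $j$. For $i=d-2$ this is a join of $d$ pairs of points.
\end{proof}

\begin{example}\label{ex:count}
The facet of $\partial G$ that misses $g_i$ is cut into $2^{d-1-i}$ facets if $i<d$, and it is unchanged if $i=d$. For $d=3$ the four triangles of a tetrahedron thus contribute $4$, $2$, $1$ and $1$ triangles to the octahedron.
\end{example}

\begin{definition}
Let $G$ be as in Lemma \ref{lem:diamond}, and let $G=A\sqcup B$ with $A,B\neq\emptyset$. A \emph{basic cross-flip} on a balanced $(d-1)$-sphere replaces an induced subcomplex isomorphic to $\Diamond(A*\partial B)$ with the complementary ball $\Diamond(\partial A*B)$ of $\C_d$, glued along $\Diamond(\partial A*\partial B)$.
\end{definition}

General cross-flips in the sense of \cite{IKN} allow any shellable ball in $\C_d$ with shellable complement. Our constructions use only basic ones.

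\begin{lemma}\label{lem:flip}
Let $\Delta'$ arise from $\Delta$ by a bistellar flip on $G$. Assume that the vertices of $\Delta\cup\Delta'$ are colored by $0,\dots,d$ so that both complexes are properly colored and $G$ carries all $d+1$ colors. Then $\Diamond(\Delta')$ arises from $\Diamond(\Delta)$ by a basic cross-flip.
\end{lemma}
\begin{proof}
Let $\Gamma$ be generated by the common facets of $\Delta$ and $\Delta'$. It contains neither $A$ nor $B$. For $a\in A$ and $b\in B$, the ridge $G\setminus\{a,b\}$ lies in two facets of $\Delta$, only one of which is contained in $G$. Hence $\Gamma\cap\partial G=\partial A*\partial B$. It follows that
$$\Diamond(\Delta)=\Diamond(\Gamma)\cup\Diamond(A*\partial B)\quad\mbox{and}\quad \Diamond(\Delta')=\Diamond(\Gamma)\cup\Diamond(\partial A*B),$$
and in both cases the two parts meet in $\Diamond(\partial A*\partial B)$.

It remains to see that $\Diamond(A*\partial B)$ is induced. Let $\tau\in\Diamond(\Delta)$ have all its vertices in this subcomplex. The smallest face of $\Delta$ that contains $\tau$ geometrically is the union of the corresponding faces for the vertices of $\tau$, so it is a subset of $G$. As $B\notin\Delta$, this face belongs to $A*\partial B$. Therefore $\tau\in\Diamond(A*\partial B)$.
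\end{proof}

\section{Sweeping between two vertex links}\label{sec:sweep}
In this section we record the sweeping argument in the form that we need. In view of the centrally symmetric case, we allow several flips to happen at the same time.

Let $R\subseteq\RR^{d+1}$ be a simplicial $(d+1)$-polytope. We identify a point $v$ with $(v,1)\in\RR^{d+2}$, and we let $K$ be the cone spanned by $R$. For each facet $G$ choose a non-zero linear form $\ell_G$ that vanishes on $G$ and is non-negative on $K$. Fix two non-adjacent vertices $p$ and $q$. A facet containing neither of them is called \emph{lateral}, and its \emph{critical value} is
$$t_G:=\frac{\ell_G(p)}{\ell_G(q)}>0.$$

\begin{proposition}\label{prop:sweep}
Assume that distinct lateral facets with the same critical value are disjoint, and let $t_1<\dots<t_m$ be the critical values. Then there are polytopal $(d-1)$-spheres
$$\lk_{\partial R}(p)=\Delta_0,\ \Delta_1,\ \dots,\ \Delta_m=\lk_{\partial R}(q)$$
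in $\partial R$, avoiding $p$ and $q$, such that $\Delta_j$ arises from $\Delta_{j-1}$ by one bistellar flip on each lateral facet $G$ with $t_G=t_j$.
\end{proposition}
\begin{proof}
For $t>0$ set $x_t:=p-tq$. Call a facet $G$ \emph{positive} or \emph{negative} according to the sign of $\ell_G(x_t)$. Facets through $p$ are always negative and facets through $q$ are always positive. In particular, neither $x_t$ nor $-x_t$ lies in $K$. A lateral facet $G$ is positive for $t<t_G$ and negative for $t>t_G$.

Let $t$ be non-critical and let $K_t$ be the image of $K$ in $\RR^{d+2}/\RR x_t$. The faces of $K_t$ correspond to the faces of $K$ that are exposed by a linear form vanishing at $x_t$. The forms exposing a proper face $F$ are the combinations, with positive coefficients, of all $\ell_G$ with $G\supseteq F$. One of them vanishes at $x_t$ if and only if $F$ lies in both a positive and a negative facet. This holds for $F=\emptyset$, so $K_t$ is pointed. The projection is injective on the span of every facet, because $\ell_G(x_t)\neq0$. Hence $K_t$ is the cone over a simplicial $d$-polytope with boundary complex
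\begin{equation}\label{eq:shadow}
\Delta(t):=\{F\in\partial R~:~F\mbox{ lies in a positive and in a negative facet}\}.
\end{equation}
This complex avoids $p$ and $q$, and its facets are the ridges of $R$ that separate a positive from a negative facet. It is constant between consecutive critical values, and it equals $\lk_{\partial R}(p)$ for small $t$ and $\lk_{\partial R}(q)$ for large $t$. This defines $\Delta_0,\dots,\Delta_m$.

Now let $t_G=t_j$ and $x:=x_{t_j}$. As $\ell_G(x)=0$, we can write $x=\sum_{v\in G}c_vv$. For $v\in G$ let $G_v$ be the other facet containing $G\setminus\{v\}$. It meets $G$, so by assumption
$$0\neq\ell_{G_v}(x)=c_v\,\ell_{G_v}(v).$$
Set $A:=\{v:c_v>0\}$ and $B:=\{v:c_v<0\}$. Then $G=A\sqcup B$, and both sets are non-empty since $\pm x\notin K$. For $t$ near $t_j$, the facet $G_v$ is positive if $v\in A$ and negative if $v\in B$. When $G$ turns from positive to negative, the facets $G\setminus\{v\}$ with $v\in B$ therefore leave $\Delta(t)$, and those with $v\in A$ enter it.

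Finally, a facet $H\neq G$ containing $B$ does not contain $A$, so
$$\ell_H(x)=\sum_{v\in A}c_v\,\ell_H(v)>0.$$
Just before $t_j$ all facets containing $B$ are thus positive, and $B\notin\Delta_{j-1}$. In the same way $A\notin\Delta_j$. The changes caused by different facets with critical value $t_j$ take place on disjoint vertex sets, so they can be carried out one after the other.
\end{proof}

\section{A balanced analog of Ewald's theorem}\label{sec:main}
We now apply Proposition \ref{prop:sweep} to a bipyramid. The cross-flips we obtain are of the kind used in the proof of \cite[Theorem 3.10]{IKN}, and the sweep supplies the convex realizations.

\begin{theorem}\label{thm:main}
Let $P$ be a balanced $d$-polytope with $f$ facets. There are balanced $d$-polytopes $P=P_0,P_1,\dots,P_{f-1}$ such that $\partial P_{f-1}\cong\C_d$ and $\partial P_j$ arises from $\partial P_{j-1}$ by a basic cross-flip that keeps the colors of all surviving vertices. Each $P_j$ has at most $(d+2)2^{d-2}f$ facets.
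\end{theorem}
\begin{proof}
Take the bipyramid over $P$ with apices $p$ and $z$, and fix a facet $F_0$ of $P$. Let $R$ be obtained by adding a point $q$ beyond $F_0\cup\{z\}$ and beneath all other facets. Then $p$ and $q$ are non-adjacent, and
$$\lk_{\partial R}(p)=\partial P,\qquad \lk_{\partial R}(q)=\partial(F_0\cup\{z\}).$$
The lateral facets are the $f-1$ sets $F\cup\{z\}$, where $F\neq F_0$ is a facet of $P$. Their forms do not depend on $q$. For two distinct lateral facets, the equation $t_G=t_H$ reads
$$\ell_G(p)\ell_H(q)=\ell_H(p)\ell_G(q),$$
which is a non-trivial linear condition on $q$. We may hence choose $q$ so that all critical values are distinct. Proposition \ref{prop:sweep} then gives polytopal spheres $\Delta_0,\dots,\Delta_{f-1}$ in $\{z\}*\partial P$, and consecutive ones differ by a single flip on a lateral facet.

Keep the colors of $P$ and give $z$ the color $d$. Every $\Delta_j$ is then properly colored, and every set $F\cup\{z\}$ carries all $d+1$ colors. By Lemmas \ref{lem:stellar}(i) and \ref{lem:diamond}, $\Diamond(\Delta_j)$ is the boundary of a balanced polytope $P_j$. By Lemma \ref{lem:flip}, consecutive ones differ by a basic cross-flip. Since color $d$ does not occur in $\Delta_0$, we have $\Diamond(\Delta_0)=\partial P$. At the other end, $\Diamond(\Delta_{f-1})\cong\C_d$ by Lemma \ref{lem:diamond}.

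The ball $\{z\}*\partial P$ has $f+\frac d2f$ faces of dimension $d-1$, and by Example \ref{ex:count} each of them is cut into at most $2^{d-1}$ pieces. This proves the last claim.
\end{proof}

The inverse of a basic cross-flip is again one, and $\C_d$ has a unique proper $d$-coloring up to isomorphism. Concatenating two sequences therefore yields the following.

\begin{corollary}\label{cor:ewald}
Any two balanced $d$-polytopes $P$ and $Q$ are connected by $f_{d-1}(P)+f_{d-1}(Q)-2$ basic cross-flips, with all intermediate spheres polytopal.
\end{corollary}

For polytopes with at most $n$ vertices and fixed $d$, the upper bound theorem \cite{McM70} bounds this number by $O(n^{\lfloor d/2\rfloor})$. The next example shows that both estimates have the right order.

\begin{example}
A cross-flip replaces $s$ facets with $2^d-s$ facets, for some $1\leq s\leq 2^d-1$. Every sequence of cross-flips from $\partial P$ to $\C_d$, polytopal or not, thus has length at least
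$$\frac{f_{d-1}(P)-2^d}{2^d-2}.$$
Let $P$ be the free sum of $\lfloor d/2\rfloor$ polygons with $2k$ vertices each, together with a segment if $d$ is odd. It is balanced, has at most $dk$ vertices, and has at least $(2k)^{\lfloor d/2\rfloor}$ facets. Hence $\Omega(n^{\lfloor d/2\rfloor})$ cross-flips are needed in the worst case.
\end{example}

\section{Centrally symmetric balanced polytopes}\label{sec:cs}
We call a balanced polytope $P\subseteq\RR^d$ \emph{symmetrically balanced} if $P=-P$ and $v$ and $-v$ have the same color for every vertex $v$. The cross-polytope is an example. The construction of Section \ref{sec:main} singles out one facet and so breaks the symmetry. We replace the bipyramid with a polytope in which $P$ and $Q$ occur as links of two vertices on an axis of symmetry.

Let $\sigma$ be the involution $(y,h)\mapsto(-y,h)$ of $\RR^d\times\RR$. We call a $\sigma$-invariant $(d+1)$-polytope \emph{axial} if it contains the origin in its interior and has two vertices $p,q$ on the axis $\{0\}\times\RR$. The open segment between $p$ and $q$ then lies in the interior. For any other vertex $v$, the midpoint of $v$ and $\sigma v$ lies on this open segment, so
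\begin{equation}\label{eq:free}
\mbox{no facet contains both $v$ and $\sigma v$.}
\end{equation}
In particular, Lemma \ref{lem:stellar}(ii) applies to every face with at least two vertices of a simplicial axial polytope, and the result is again axial.

The second step in the next proof is the procedure of \cite[Section 3]{IKN} for extending colorings, carried out in pairs.

\begin{lemma}\label{lem:cobordism}
Let $P$ and $Q$ be symmetrically balanced $d$-polytopes. There is a simplicial axial polytope $R$ with a $\sigma$-invariant proper coloring by $0,\dots,d$ such that:
\begin{itemize}
\item[(i)] $\lk_{\partial R}(p)=\partial P$ and $\lk_{\partial R}(q)=\partial Q$, as colored complexes with an involution;
\item[(ii)] two lateral facets $G,H$ have the same critical value if and only if $H\in\{G,\sigma G\}$.
\end{itemize}
\end{lemma}
\begin{proof}
{\sf Step 1: The polytope.} Start with the convex hull of $P\times\{1\}$ and $Q\times\{-1\}$. Add points $p$ and $q$ on the axis, slightly beyond the top and the bottom facet. The result is axial, and the facets through $p$ and $q$ are the cones over the facets of $P$ and of $Q$.

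Now move one vertex from each pair $\{v,\sigma v\}$ with $v\neq p,q$ slightly and generically, and move $\sigma v$ accordingly. The stars of $p$ and $q$ do not change, and the vertex set of each new facet lies in an old facet. By \eqref{eq:free} the vertices of a lateral facet have been moved independently, so the new polytope is simplicial. Each old facet meets the vertex set of $P$ in a face of $\partial P$. Hence every edge between two vertices of $P$ is an edge of $P$, and the same holds for $Q$.

{\sf Step 2: The coloring.} Subdivide, in pairs, all edges that join a vertex of $P$ to a vertex of $Q$. Give the new vertices color $0$, give $p$ and $q$ color $d$, and keep the colors of $P$ and $Q$. The stars of $p$ and $q$ are unchanged and properly colored, and every monochromatic edge has color $0$.

Call a face $F$ \emph{dull} if $|F|\geq2$ and all its colors are at most $|F|-2$. Every monochromatic edge is dull, while no properly colored face is. Let $F$ be an inclusion-maximal dull face. Subdivide it and give the new vertex $w$ the color $|F|-1\leq d$. This does not affect the stars of $p$ and $q$. We make two observations.

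First, $w$ has no neighbor $u$ of its own color, since $F\cup\{u\}$ would have been a larger dull face.

Second, no face $\tau\cup\{w\}$ with $w\notin\tau$ is dull. Otherwise all its colors are at most $|\tau|-1$, and the color of $w$ gives $|F|\leq|\tau|$. The set $\tau\cup F$ was a face before the subdivision, and $F\not\subseteq\tau$. This face has at least $|\tau|+1>|F|$ vertices and colors at most $|\tau|-1$, which contradicts the maximality of $F$.

So the subdivision removes $F$ and creates neither a dull face nor a monochromatic edge. Afterwards $\sigma F$ is still a maximal dull face, and we treat it in the same way. By Lemma \ref{lem:stellar}(ii) the result is realized by an axial polytope. After finitely many such steps no dull face is left, and the coloring is proper. This gives (i).

{\sf Step 3: The critical values.} As the polytope is simplicial, we may perturb it $\sigma$-invariantly once more without changing its boundary complex. Let $G=\{(y_0,h_0),\dots,(y_d,h_d)\}$ be lateral. By \eqref{eq:free} its vertices lie in distinct $\sigma$-orbits. Choosing the $y$-coordinates generically, we may assume that there is a unique relation $\sum_ic_iy_i=0$ up to scaling, with all $c_i\neq0$ and $\sum_ic_i\neq0$. The affine hull of $G$ then meets the axis exactly at height
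$$\eta_G=\frac{\sum_ic_ih_i}{\sum_ic_i}.$$
The vector $p-t_Gq$ is a non-zero multiple of $(0,\eta_G,1)$. Hence $t_G=t_H$ if and only if $\eta_G=\eta_H$. In particular, $t_G=t_{\sigma G}$.

Fix the $y$-coordinates and regard $\eta_G$ as a linear form in the heights of the orbits. It involves exactly the orbits that meet $G$. If the forms $\eta_G$ and $\eta_H$ coincide, then $H=\{(\varepsilon_iy_i,h_i)\}_i$ for some signs $\varepsilon_i$. The relation of $H$ has coefficients $\varepsilon_ic_i$, and comparing the two forms shows that all $\varepsilon_i$ are equal. Thus $H\in\{G,\sigma G\}$. A generic choice of the heights now gives (ii).
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:cs}
Let $P$ and $Q$ be symmetrically balanced $d$-polytopes. There are symmetrically balanced $d$-polytopes $P=P_0,P_1,\dots,P_m=Q$ such that $\partial P_j$ arises from $\partial P_{j-1}$ by two basic cross-flips, performed on disjoint subcomplexes that are antipodal to each other.
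\end{theorem}
\begin{proof}
Let $R$ be as in Lemma \ref{lem:cobordism}. By \eqref{eq:free}, a lateral facet $G$ is disjoint from $\sigma G$. Proposition \ref{prop:sweep} therefore gives spheres $\partial P=\Delta_0,\dots,\Delta_m=\partial Q$, where each step consists of a flip on some $G$ and the corresponding flip on $\sigma G$.

We claim that each $\Delta_j$ is the boundary of a centrally symmetric polytope with antipodal map $\sigma$. Extend $\sigma$ to $\RR^{d+2}$ by fixing the last coordinate. It fixes $x_t=p-tq$ and preserves $K$. Hence it acts on $\RR^{d+2}/\RR x_t\cong\RR^d\oplus\RR$ by $(y,s)\mapsto(-y,s)$, and it preserves the pointed cone $K_t$. Averaging a linear form that is positive on $K_t\setminus\{0\}$ gives an invariant one, which must be a multiple of $s$. The corresponding cross-section of $K_t$ is centrally symmetric, and by \eqref{eq:shadow} its boundary is $\Delta(t)$. This proves the claim.

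The coloring of $\Delta_j$ is $\sigma$-invariant, so the faces subdivided in each step of Definition \ref{def:diamond} come in antipodal pairs. By Lemmas \ref{lem:stellar}(ii) and \ref{lem:diamond}, $\Diamond(\Delta_j)$ is the boundary of a symmetrically balanced polytope $P_j$. Every facet of $R$ carries all $d+1$ colors, so Lemma \ref{lem:flip} turns the flips on $G$ and $\sigma G$ into two basic cross-flips on disjoint antipodal subcomplexes. Finally, color $d$ occurs neither in $\Delta_0$ nor in $\Delta_m$, so these two complexes are not changed by $\Diamond$.
\end{proof}

\begin{remark}
The assumption on the colors of antipodal vertices cannot be dropped. For $d=2$, an antipodal pair of cross-flips changes the number of vertices by $0$ or $\pm4$. The regular hexagon, whose antipodal map exchanges the two colors, is therefore not connected to the square in this way.
\end{remark}

\end{document}
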